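\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\newenvironment{proof}{{\it Proof.}}{\hfill $\square$ \vskip 4mm}
\def\End{{\rm End}}
\def\Aut{{\rm Aut}}
\def\Int{{\rm Int}}
\def\Gal{{\rm Gal}}
\def\Hom{{\rm Hom}}
\def\Ext{{\rm Ext}}
\def\ind{{\rm ind}}
\def\Tr{{\rm Tr}}
\def\op{{\rm op}}
\def\M{{\rm M}}
\def\I{{\cal I}}
\def\QQ{{\mathbb Q}}
\def\ZZ{{\mathbb Z}}
\def\FF{{\mathbb F}}
\def\RR{{\mathbb R}}
\def\HH{{\mathbb H}}
\def\ot{\otimes}
\def\ol{\overline}
\def\phi{\varphi}

\begin{document}
\title{Descent of group gradings on matrix algebras\\ over arbitrary fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
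We classify the group gradings on matrix algebras, and on all central simple algebras, with no assumption on the group or on the base field. Throughout, $G$ is a group with identity $e$, and $k$ is a field with separable closure $K$ and absolute Galois group $\Gamma$. A $G$-grading on a $k$-algebra $C$ is a decomposition into subspaces $C_g$, $g\in G$, with $C_gC_h\subseteq C_{gh}$. Gradings are considered up to automorphisms of $C$. The gradings on $\M_n(K)$ are known \cite{BSZ,BZ,EK1}. Each is described by its {\it type} $(T,\alpha,\kappa)$, which consists of a finite subgroup $T$ of $G$, a nondegenerate $2$-cocycle $\alpha$ on $T$, and a multiplicity function $\kappa$ on $G/T$. The {\it good} gradings are those with $T$ trivial, and the {\it fine} gradings are the twisted group algebras $K^\alpha T$ themselves. What remains is a descent problem: to decide which types have forms on a given algebra $C$, and to list these forms.

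Caenepeel, D\u{a}sc\u{a}lescu and N\u{a}st\u{a}sescu \cite[Theorem 4.4]{CDN} solved this problem for good gradings on $\M_n(k)$ by a finite abelian group. They showed that the forms correspond to the Galois extensions of $k$ whose group is the stabilizer of $\kappa$. For abelian $G$, the classification was completed by Elduque and Kochetov \cite{EK2}. Their starting point is the exact sequence of Picco and Platzeck \cite{PP} for the graded Brauer group, which requires $G$ to be abelian. For nonabelian $G$ there are descriptions by cocycle data of graded division algebras \cite{Karrer,BEK,Schnabel} and of noncommutative Galois extensions \cite{GM}, but these do not single out the gradings on a given algebra. Gradings on matrix algebras over finite fields are classified in \cite{DMGK} when the finite subgroups of $G$ are cyclic. Fields of definition are studied in \cite{AHN,AK}, where the forms are not required to be matrix algebras.

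After the preliminaries of Section~\ref{s:descent}, we attach to each type, in Section~\ref{s:closed}, an explicit finite group $\Omega$ that acts on roots of unity. The main result is Theorem~\ref{t:main}. It states that the gradings of a given type on a central simple algebra $C$ correspond bijectively to the classes of those liftings $\Gamma\to\Omega$ of the cyclotomic character for which one Schur index divides the greatest common divisor of the values of $\kappa$. The proof uses the centralizer of the identity component, an invariant that is also central in \cite{EK2}. We recover the theorem of \cite{CDN}, now for any group, and we obtain all gradings over finite fields and over $\RR$ in terms of conjugacy classes in $\Omega$. Neither the lifting problem nor the index condition can be removed in general.

Section~\ref{s:existence} deals with the existence of forms on $\M_n(k)$. We determine exactly when a fine grading descends to a matrix algebra over $k$. Apart from roots of unity there is a single obstruction, of quaternionic nature. It does occur: we construct a grading on $\M_{64}({\mathbb C})$ with structure constants $\pm1$ that does not descend to $\M_{64}(\RR)$. We then prove that all group gradings on $\M_n(K)$ descend to $\M_n(k)$ if and only if $X^n-1$ splits over $k$. Finally, we characterize the fields over which every grading with Galois stable isomorphism class descends. They include all fields of positive characteristic and no number field. In particular, a grading need not have a smallest field of definition, contrary to a statement in \cite{AK}.

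\section{Descent theory}\label{s:descent}
We recall the facts that will be used, referring to \cite[Chapter X]{Serre}. For a $k$-space $B$ we write $B_K=K\ot_kB$. Let $A$ be a finite dimensional $G$-graded $K$-algebra. A {\it $k$-form} of $A$ is a graded $k$-algebra $B$ with $B_K\cong A$. A {\it descent datum} is an action $\sigma\mapsto\theta_\sigma$ of $\Gamma$ on $A$ by degree preserving ring automorphisms, such that $\theta_\sigma$ is $\sigma$-semilinear and all stabilizers are open. Taking fixed points gives a bijection from descent data, up to conjugation by $\Aut_{\rm gr}(A)$, to isomorphism classes of $k$-forms. The same holds for vector spaces and for ungraded algebras.

For a finite group $H$, the conjugacy classes of continuous homomorphisms $\Gamma\to H$ correspond to the isomorphism classes of $H$-Galois extensions of $k$. These are commutative algebras, not necessarily fields.

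We also need a standard variant of the Skolem--Noether theorem. Let $C$ be a central simple $k$-algebra of degree $n$. Let $R=R_1\times\cdots\times R_s$, where $R_i$ is central simple over a finite separable extension $l_i$ of $k$. Let $W_i$ be the direct sum of the simple $(R_i)_K$-modules, one from each isomorphism class.

\begin{lemma}\label{l:embed}
Let $c_1,\dots,c_s$ be positive integers with $\sum c_i\dim_KW_i=n$. There is a $k$-algebra map $R\to C$ under which the simple $C_K$-module restricts to $\bigoplus W_i^{c_i}$ if and only if $\ind(R_i\ot_kC^\op)$ divides $c_i$ for all $i$. Any two such maps are conjugate by a unit of $C$.
\end{lemma}

\begin{proof}
A map $R\to C$ makes $C$ an $R\ot C^\op$-module, and two maps are conjugate if and only if these modules are isomorphic. Every $R\ot C^\op$-module of dimension $n^2$ arises in this way, because a right $C$-module is determined by its dimension. Let $S_i$ be the simple $R_i\ot C^\op$-module, and let $\iota_i$ be the index of this central simple $l_i$-algebra. Then $\dim_kS_i=n\iota_i\dim_KW_i$, and Galois symmetry gives $(S_i)_K\cong W_i^{n\iota_i}$ as $R_K$-modules. Now $C_K$ is the sum of $n$ copies of its simple module. So the map associated with $\bigoplus S_i^{a_i}$ has $c_i=a_i\iota_i$, and both assertions follow.
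\end{proof}

\section{Gradings over a separably closed field}\label{s:closed}
Let $T$ be a finite group and $\alpha\in Z^2(T,K^\times)$ a normalized cocycle. The twisted group algebra $D=K^\alpha T$ has a basis $(u_t)_{t\in T}$ with $u_su_t=\alpha(s,t)u_{st}$. We call $\alpha$ {\it nondegenerate} if $D\cong\M_d(K)$ for some $d$. In that case $|T|=d^2$. We write $U$ for the simple $D$-module and $m$ for the order of the class of $\alpha$. The next lemma is well known; compare \cite{DJ}.

\begin{lemma}\label{l:central}
Let $\alpha$ be nondegenerate. Then ${\rm char}\,k$ does not divide $d$, $m$ divides $d$, and $\alpha$ is cohomologous to a cocycle with values in $\mu_m$. The restriction of $\alpha$ to any Sylow subgroup is nondegenerate, and every prime divisor of $d$ divides $m$.
\end{lemma}

\begin{proof}
Let $P$ be a Sylow $p$-subgroup and $d_p$ the $p$-part of $d$, so that $|P|=d_p^2$. The module $U^d\cong D$ is free over $K^\alpha P$.

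Suppose that $p={\rm char}\,k$, and extend scalars to $\ol k$. Then $\alpha$ is a coboundary on $P$, so $\ol k^\alpha P$ is local and $U$ is free over it. Thus $d_p^2$ divides $d$, and $P$ is trivial.

Taking determinants on $U$ shows that $m$ divides $d$. If $\alpha^m$ is the coboundary of $z$, rescaling the $u_t$ by $m$-th roots of the $z_t^{-1}$ gives a cocycle with values in $\mu_m$.

A simple $K^\alpha P$-module of dimension $w$ has multiplicity $[T:P]w/d$ in $U$. Hence $d_p$ divides $w$, and $K^\alpha P$ is simple. If $P$ is nontrivial, the class of $\alpha$ on $P$ is therefore nontrivial, so $p$ divides $m$.
\end{proof}

\subsubsection*{Types}
A {\it type} of degree $n$ is a triple $\tau=(T,\alpha,\kappa)$. Here $T$ is a finite subgroup of $G$, $\alpha$ is a nondegenerate cocycle on $T$, and $\kappa:G/T\to\ZZ_{\geq0}$ has finite support $X$ and satisfies $d\sum_x\kappa(x)=n$. Choose a representative $g_x$ of each coset $x\in X$. Let $M$ be the graded right $D$-module with a basis consisting of $\kappa(x)$ elements of degree $g_x$ for each $x\in X$. Then
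$$A=A(\tau)=\End_D(M),\qquad A_g=\{a\in A\mid aM_h\subseteq M_{gh}\hbox{ for all }h\}$$
defines a grading on $A\cong\M_n(K)$. Two types are {\it equivalent} if, for some $g\in G$, we have $T'=gTg^{-1}$, $\kappa'(xg^{-1})=\kappa(x)$ for all $x$, and conjugation by $g$ carries the class of $\alpha$ to that of $\alpha'$.

The following is known \cite{BZ,EK1}. We recall the proof because we need its semilinear version.

\begin{proposition}\label{p:types}
Every $G$-grading on $\M_n(K)$ is isomorphic to $A(\tau)$ for a type $\tau$, which is unique up to equivalence.
\end{proposition}

\begin{proof}
By the graded Wedderburn theorem \cite[Theorem 2.6]{EK1}, a graded matrix algebra $A$ over any field has the form $\End_D(M)$. Here $D$ is a graded algebra whose nonzero homogeneous elements are invertible, $M$ is a graded simple $A$-module, and $D=\End_A(M)$. The algebra $A_e$ is a product of matrix algebras over the division algebra $D_e$. The same statement over $\ol k$ shows that $\ol k\ot_KA_e$ is semisimple. So $D_e$ is separable over $K$, whence $D_e=K$ and $D=K^\alpha T$.

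Let $\theta:A(\tau)\to A(\tau')$ be a degree preserving isomorphism of rings. Since $A(\tau)$ is a direct sum of shifts of $M$, every graded simple module is a shift of $M$. Thus there are $g\in G$ and an additive bijection $\Theta:M\to M'$ with
$$\Theta(av)=\theta(a)\Theta(v),\qquad\Theta(M_h)=M'_{hg^{-1}}.$$
Passing to endomorphism rings gives a ring isomorphism $\psi:D\to D'$ with $\Theta(vu)=\Theta(v)\psi(u)$. It agrees with $\theta$ on $K$, and comparing degrees gives
\begin{equation}\label{e:pair}
\psi(D_t)=D'_{gtg^{-1}},\qquad\kappa'(xg^{-1})=\kappa(x).
\end{equation}
Conversely, given $(g,\psi)$ satisfying (\ref{e:pair}), we can define $\Theta$ on a homogeneous basis, and $\Theta$ determines $\theta$. The $K$-linear case gives the proposition.
\end{proof}

For a given $\theta$, the map $\Theta$ is unique up to right multiplication by a nonzero homogeneous element of $D'$. So $(g,\psi)$ is unique up to the replacements $(g,\psi)\mapsto(tg,\Int(u_t)\psi)$ with $t\in T'$, where $\Int(u)$ denotes conjugation by $u$.

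The {\it type} of a grading on a central simple $k$-algebra $C$ is the type of $C_K$. By Lemma~\ref{l:central}, the types over $K$ and over $\ol k$ are the same. It therefore makes no difference that forms are defined in \cite{CDN} by means of $\ol k$.

\subsubsection*{Semilinear automorphisms}
Fix a type $\tau$ such that $\alpha$ has values in $\mu_m$. Fix a multiple $N$ of $m|T|$ that is not divisible by ${\rm char}\,k$. Put
$$T^*=\{\zeta u_t\mid\zeta\in\mu_N,\ t\in T\},\qquad H=\{g\in N_G(T)\mid\kappa(xg)=\kappa(x)\hbox{ for all }x\}.$$
The group $H/T$ acts freely on $X$, so $H$ is finite. The pairs $(g,\psi)\in H\times\Aut(T^*)$ such that $\psi(\mu_Nu_t)=\mu_Nu_{gtg^{-1}}$ for all $t$ form a group. The pairs $(t,\Int(u_t))$, $t\in T$, form a normal subgroup, and we define $\Omega$ to be the quotient. This finite group has two homomorphisms
$$\pi:\Omega\to\Aut(\mu_N),\quad(g,\psi)\mapsto\psi|_{\mu_N};\qquad\rho:\Omega\to H/T,\quad(g,\psi)\mapsto gT.$$
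We write $\I=\ker\pi$. It is an extension of the stabilizer in $H/T$ of the class of $\alpha$ by the group $\widehat T=\Hom(T,K^\times)$.

Let $\chi:\Gamma\to\Aut(\mu_N)$ be the cyclotomic character, and put
$$\Omega_K=\{(\omega,\sigma)\in\Omega\times\Gamma\mid\pi(\omega)=\chi(\sigma)\}.$$
If $(\omega,\sigma)\in\Omega_K$ and $(g,\psi)$ represents $\omega$, then $\psi$ extends to a $\sigma$-semilinear automorphism of $D$. Conversely, suppose that a $\sigma$-semilinear automorphism of $D$ sends $u_t$ to $z_tu_{gtg^{-1}}$ for all $t$. The coboundary of $z$ has values in $\mu_m$, so $z^m$ is a character of $T$. Hence $z_t\in\mu_N$, and the automorphism preserves $T^*$.

Let $\Lambda$ be the centralizer of $A_e$ in $A$. In the chosen basis of $M$, the algebra $A$ consists of block matrices over $D$, with blocks indexed by $X$. If $\epsilon_x$ is the identity matrix of the diagonal block $x$, then
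$$A_e=\prod_{x\in X}\M_{\kappa(x)}(K),\qquad\Lambda=\prod_{x\in X}D\epsilon_x,$$
and the centralizer of $\Lambda$ is $A_e$. The simple $A$-module $M\ot_DU$ restricts to the $\Lambda$-module
\begin{equation}\label{e:mult}
\bigoplus_{x\in X}U_x^{\kappa(x)},
\end{equation}
where $U_x$ is the simple $D\epsilon_x$-module. Let ${\cal S}$ be the group of degree preserving ring automorphisms of $A$ that act on $K$ by an element of $\Gamma$.

\begin{proposition}\label{p:aut}
There is an exact sequence
$$1\to\Int(A_e^\times)\to{\cal S}\to\Omega_K\to1,$$
and the action of ${\cal S}$ on $\Lambda$ factors through $\Omega_K$. If a ring automorphism $\theta$ of $A$ acts on $\Lambda$ as $(\omega,\sigma)\in\Omega_K$ does, then $\theta$ lies in ${\cal S}$ and has image $(\omega,\sigma)$.
\end{proposition}

\begin{proof}
The construction in the proof of Proposition~\ref{p:types} gives a surjection ${\cal S}\to\Omega_K$. It is a homomorphism, as one sees by composing the maps $\Theta$. An element lies in the kernel exactly when $\Theta$ can be chosen $D$-linear and of degree $e$, that is, in $A_e^\times$. The kernel acts trivially on $\Lambda$.

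For the last assertion, choose $\theta'\in{\cal S}$ with image $(\omega,\sigma)$. Then $\theta'^{-1}\theta$ is the identity on $\Lambda$, which contains $K$. By the Skolem--Noether theorem it is conjugation by a unit. This unit centralizes $\Lambda$, so it lies in $A_e$.
\end{proof}

We record two properties of this action. If $\rho(\omega)=gT$, then $(\omega,\sigma)$ sends $\epsilon_x$ to $\epsilon_{xg^{-1}}$. If $\rho(\omega)$ is trivial, then $\omega$ has a unique representative $(e,\psi)$, and $(\omega,\sigma)$ acts on each factor $D\epsilon_x$ by the $\sigma$-semilinear extension of $\psi$. Indeed, it is the image of the automorphism of $A$ that applies this extension to all matrix entries.

\section{Arbitrary gradings and descent theory}\label{s:main}
We keep the type $\tau$ of degree $n$ and the notation of Section~\ref{s:closed}, and we put
$$c=\gcd\{\kappa(x)\mid x\in X\}.$$
A {\it lifting} is a continuous homomorphism $\phi:\Gamma\to\Omega$ with $\pi\phi=\chi$. Two liftings are {\it equivalent} if they are conjugate by an element of $\I$.

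Given a lifting $\phi$, let $l$ be the fixed field of $\ker(\rho\phi)$, a finite Galois extension of $k$. For $\sigma\in\Gal(K/l)$ we can write $\phi(\sigma)=(e,\psi_\sigma)$. The $\sigma$-semilinear extensions of the $\psi_\sigma$ form a descent datum on $D$ over $l$. We denote the fixed algebra by $D_\phi$. It is a twisted group algebra of $T$, central simple over $l$.

\begin{lemma}\label{l:formsD}
Suppose that $\mu_m\subset k$, and let $D'\subset D$ be a $k$-form of the graded algebra $D$. Then $D'=D_\phi$ for a lifting $\phi$ with $l=k$, and $D'$ contains $k^\alpha[T,T]$.
\end{lemma}

\begin{proof}
The descent datum $(\psi_\sigma)$ of $D'$ gives the lifting $\sigma\mapsto(e,\psi_\sigma)$. Write $D'=\bigoplus kz_tu_t$. Then $t\mapsto z_tk^\times$ is a homomorphism from $T$ to the abelian group $K^\times/k^\times$, so it is trivial on $[T,T]$.
\end{proof}

Together with Proposition~\ref{p:types}, the next theorem classifies all group gradings on all central simple algebras.

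\begin{theorem}\label{t:main}
Let $k$ be any field, $G$ any group, $\tau$ a type of degree $n$, and $C$ a central simple $k$-algebra of degree $n$. There is a bijection between
\begin{itemize}
\item the isomorphism classes of $G$-gradings of type $\tau$ on $C$;
\item the equivalence classes of liftings $\phi:\Gamma\to\Omega$ such that
\begin{equation}\label{e:index}
\ind(D_\phi\ot_kC^\op)\ \hbox{ divides }\ c.
\end{equation}
\end{itemize}
In particular, the gradings of type $\tau$ on $\M_n(k)$ correspond to the classes of liftings for which $\ind(D_\phi)$ divides $c$.
\end{theorem}

\begin{proof}
A descent datum on $A$ takes values in ${\cal S}$. Its image in $\Omega_K$ has the form $\sigma\mapsto(\phi(\sigma),\sigma)$. Some open subgroup of $\Gamma$ fixes $\mu_N$ and all multiples of the matrix units by the $u_t$, and $\phi$ is trivial on that subgroup. So $\phi$ is a lifting. By Proposition~\ref{p:aut}, $\Aut_{\rm gr}(A)$ maps onto $\I$. We thus obtain a map from isomorphism classes of forms to equivalence classes of liftings, and every lifting in the class of a form comes from a descent datum for that form.

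Any lifting $\phi$ defines a descent datum on the algebra $\Lambda$, through the action of the elements $(\phi(\sigma),\sigma)$. Let $\Lambda_\phi$ be the fixed algebra. Since $H/T$ acts freely on $X$, every $\epsilon_x$ has the same stabilizer $\Gal(K/l)$. Therefore $\Lambda_\phi$ is a product of copies of $D_\phi$, one for each orbit of $\Gamma$ on $X$. The function $\kappa$ is constant on the orbits. By Lemma~\ref{l:embed}, condition (\ref{e:index}) holds if and only if there is a $k$-algebra map
$$j:\Lambda_\phi\to C$$
under which the simple $C_K$-module restricts to the $\Lambda$-module (\ref{e:mult}).

Let $B\subset A$ be a form with lifting $\phi$, and suppose that $B\cong C$ as an algebra. Then $\Lambda_\phi\subset B$, and this inclusion provides $j$. So (\ref{e:index}) holds.

Conversely, suppose that $\phi$ satisfies (\ref{e:index}), and choose $j$. A $\Lambda$-linear isomorphism from the simple $C_K$-module to the simple $A$-module induces an algebra isomorphism $\eta:C_K\to A$ such that $\eta j_K$ is the inclusion of $\Lambda$. The map $j_K$ is $\Gamma$-equivariant, so
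$$\theta_\sigma=\eta(\sigma\ot1)\eta^{-1}$$
acts on $\Lambda$ as $(\phi(\sigma),\sigma)$. By Proposition~\ref{p:aut}, $\theta_\sigma$ preserves degrees and has image $(\phi(\sigma),\sigma)$. Hence the subspaces $C_g=C\cap\eta^{-1}(A_g)$ form a grading of type $\tau$ on $C$, with lifting $\phi$.

It remains to prove injectivity. Let $B,B'\subset A$ be forms with equivalent liftings, both isomorphic to $C$ as algebras. After applying a graded automorphism of $A$, we may assume that they have the same lifting $\phi$. Then both contain $\Lambda_\phi$, and both inclusions give the module (\ref{e:mult}). By the uniqueness in Lemma~\ref{l:embed}, there is an algebra isomorphism $B\to B'$ that is the identity on $\Lambda_\phi$. Its extension to $A$ is the identity on $\Lambda$, so it preserves degrees by Proposition~\ref{p:aut}. Thus $B\cong B'$ as graded algebras.
\end{proof}

If $T$ is trivial, we can take $N=1$. Then $\Omega=\I=H$ and $D_\phi=l$, and we obtain the following. For $G$ finite abelian and $C=\M_n(k)$, it is \cite[Theorem 4.4]{CDN}.

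\begin{corollary}
Let $V$ be an $n$-dimensional $G$-graded vector space, and let $H$ be the group of all $g\in G$ such that $\dim V_{hg}=\dim V_h$ for all $h$. The forms on $C$ of the good grading on $\End_K(V_K)$ correspond to the $H$-Galois extensions of $k$ whose field factors $l$ have the property that $\ind(l\ot_k C)$ divides every $\dim V_h$.
\end{corollary}

Over a finite field, $\Gamma$ is the free profinite group on the Frobenius automorphism and all indices are $1$. Over $\RR$, the field $l$ is $\RR$ or ${\mathbb C}$. This gives two more special cases.

\begin{corollary}\label{c:finite}
(1) The gradings of type $\tau$ on $\M_n(\FF_q)$ correspond to the $\I$-conjugacy classes of elements $\omega\in\Omega$ such that $\pi(\omega)$ is the $q$-th power map.

(2) The real forms of $A(\tau)$ come from the $\I$-conjugacy classes of elements $\omega\in\Omega$ such that $\omega^2=1$ and $\pi(\omega)$ is inversion. If $\rho(\omega)$ is trivial and $c$ is odd, the class gives exactly one grading, on the algebra that is Brauer equivalent to $D_\phi$. Otherwise it gives exactly one grading on $\M_n(\RR)$ and one on $\M_{n/2}(\HH)$.
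\end{corollary}

\begin{remark}\rm
The identity component of a form is the centralizer of $\Lambda_\phi$. By the proof of Lemma~\ref{l:embed}, it is a division algebra exactly when $\Gamma$ is transitive on $X$ and the index in (\ref{e:index}) equals $c$. These liftings therefore classify the central simple graded division algebras, for any $G$. The abelian case was treated in \cite{EK2}.
\end{remark}

When $\mu_N\subset k$, the classes of liftings are just the $\I$-Galois extensions of $k$. We can say exactly for which types all these extensions occur on the matrix algebra, as they do for good gradings. By Clifford's theorem, all simple $K^\alpha[T,T]$-modules occur in $U$ with the same multiplicity, which we call $\nu$. The generic form used below is a variant of the universal algebra of \cite{AHN}.

\begin{proposition}\label{p:nu}
The following are equivalent:
\begin{enumerate}
\item for every field $k'\supseteq K$, every $\I$-Galois extension of $k'$ corresponds to a grading of type $\tau$ on $\M_n(k')$;
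\item $\nu$ divides $c$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $f$ be a primitive idempotent of $E=K^\alpha[T,T]$. It has rank $\nu$ on $U$. By Lemma~\ref{l:formsD}, applied over $l$, every algebra $D_\phi$ attached to a lifting over $k'$ contains $f$. So $\ind(D_\phi)$ divides the degree $\nu$ of $fD_\phi f$. It now suffices to find a form of $D$ of index $\nu$ over some $k'$.

Let $Z\to T/[T,T]$ be a surjection from a free abelian group of finite rank, with kernel $Z_0$. Let $R\subset D\ot_KK[Z]$ be the span of the elements $u_t\ot z$ such that $t$ and $z$ have the same image in $T/[T,T]$. Let $k'$ be the fraction field of $K[Z_0]$. Then $D'=k'\ot_{K[Z_0]}R$ is a form of $D$ over $k'$.

The ring $fRf$ is $Z$-graded, with components $fE(u_tfu_t^{-1})u_t\ot z$. Since $f$ and $u_tfu_t^{-1}$ are primitive idempotents of the semisimple algebra $E$, all nonzero homogeneous elements of $fRf$ are invertible. As $Z$ can be ordered, $fRf$ is a domain. Its central localization $fD'f$ is therefore a division algebra, of degree $\nu$.
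\end{proof}

\section{Existence of forms}\label{s:existence}
We say that a type of degree $n$, or the corresponding grading, {\it descends to $\M_n(k)$} if it is the type of a grading on $\M_n(k)$. We use the following theorem of Roquette \cite{Roquette}. Let $W$ be an irreducible complex representation of a finite $p$-group, with character field $L$. The corresponding simple component of the rational group algebra is a matrix algebra over $L$, unless $p=2$ and $W$ is symplectic. In that case $L$ is a real subfield of a $2$-power cyclotomic field, and the component is a matrix algebra over the quaternion algebra $(-1,-1)_L$. Recall that a field of characteristic $0$ splits $(-1,-1)$ if and only if $-1$ is a sum of two squares in it.

\subsubsection*{Fine gradings}
We write $\alpha=\prod_p\alpha_p$, where $\alpha_p$ has values in the $p$-part $\mu_{m_p}$ of $\mu_m$. Let $T_p$ be a Sylow $p$-subgroup of $T$.

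\begin{lemma}\label{l:sylow}
Suppose that $\mu_m\subset k$. For any form $k^\beta T$ of $D$, the $p$-primary part of its Brauer class is the class of $k^\beta T_p$. The algebra $k^\alpha T_p$ is isomorphic to $k^{\alpha_p}T_p$. It is split, except possibly when ${\rm char}\,k=0$, $p=2$ and $m\equiv2\pmod4$, where its class may be $(-1,-1)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:central}, $k^\beta T_p$ is central simple of degree $d_p$. Its centralizer in $k^\beta T$ has degree prime to $p$, which gives the first assertion. For $q\neq p$, the restriction of $\alpha_q$ to $T_p$ is the coboundary of a map to $\mu_{m_q}$. So $k^\alpha T_p\cong k^{\alpha_p}T_p$.

In positive characteristic this algebra is defined over a finite field, so it is split. In characteristic $0$ it is defined over $\QQ(\mu_{m_p})$. Over that field it is a simple component, with centre $\QQ(\mu_{m_p})$, of the rational group algebra of a central extension of $T_p$ by $\mu_{m_p}$. Roquette's theorem completes the proof.
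\end{proof}

Suppose that ${\rm char}\,k=0$ and $m\equiv2\pmod4$. Put
$$P=T_2,\qquad P_0=P\cap[T,T],\qquad\ol P=P/P_0.$$
Then $\ol P$ is the largest abelian $2$-quotient of $T$. Let $U_2$ be the simple $\ol\QQ^{\alpha_2}P$-module. It is a representation of the $2$-group $P^*=\{\pm u_t\mid t\in P\}$ formed in that algebra, and it has a rational character. Let $P_0^*\subseteq P^*$ be the preimage of $P_0$.

We call $(T,\alpha)$ {\it exceptional} if the restriction of $U_2$ to $P_0^*$ is multiplicity free and its irreducible constituents are symplectic. These constituents are conjugate under $P^*$, so they have a common character field $L$. Two choices of $\alpha_2$ differ by the coboundary of a map whose square is a character of $T$, so they give the same $P_0^*$. In positive characteristic, and when $m\not\equiv2\pmod4$, no pair is exceptional.

\begin{theorem}\label{t:fine}
The fine grading $K^\alpha T$ descends to $\M_d(k)$ if and only if $\mu_m\subset k$ and, in case $(T,\alpha)$ is exceptional, $-1$ is a sum of two squares in the compositum $kL$.
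\end{theorem}

\begin{proof}
If $D$ has a $k$-form, the class of $\alpha$ is fixed by $\Gamma$. An element that acts on $\mu_m$ by $\zeta\mapsto\zeta^s$ raises this class to the power $s$. So $\mu_m\subset k$, which we assume from now on. By Lemma~\ref{l:sylow} we may also assume that ${\rm char}\,k=0$ and $m\equiv2\pmod4$.

Let $\gamma$ be a normalized symmetric $2$-cocycle on $\ol P$ with values in $k^\times$, inflated to $T$. It is a coboundary over $K$, and it is trivial on the Sylow subgroups of odd order. So $k^{\alpha\gamma}T$ is a form of $D$, and by Lemma~\ref{l:sylow} it is Brauer equivalent to $k^{\alpha_2\gamma}P$. To prove existence it suffices to find $\gamma$ such that the latter algebra is split.

For each character $\lambda$ of $\ol P$, choose an invertible $y_\lambda\in\End(U_2)$ such that
\begin{equation}\label{e:y}
y_\lambda u_t=\lambda(t)u_ty_\lambda\qquad(t\in P).
\end{equation}
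It exists by the Skolem--Noether theorem, and every solution of (\ref{e:y}) is a multiple of it. The commutant of $P_0^*$ decomposes into eigenspaces for $\ol P$, so it has the $y_\lambda$ as a basis.

\medskip
{\it The non-exceptional case.} If $U_2$ is orthogonal, then $\QQ^{\alpha_2}P$ is split by Roquette's theorem. Otherwise let $\langle\,,\rangle$ be an invariant symplectic form, and let $*$ denote the adjoint. Since $u_t^*=u_t^{-1}$, the operator $y_\lambda^*$ also satisfies (\ref{e:y}). Hence $y_\lambda^*=\pm y_\lambda$.

Suppose that all signs are $+$. Then every element of the commutant of $P_0^*$ is self-adjoint, so the commutant is commutative and the restriction to $P_0^*$ is multiplicity free. The projections onto the constituents are self-adjoint, so the form is nondegenerate on each constituent. The pair would then be exceptional.

Thus $y_\lambda^*=-y_\lambda$ for some $\lambda$. The form $(v,w)=\langle y_\lambda v,w\rangle$ is symmetric and nondegenerate, and $(u_tv,u_tw)=\lambda(t)(v,w)$. Choose $z:\ol P\to\ol\QQ^\times$ with $z_e=1$ and $z^2=\lambda^{-1}$. Its coboundary $\gamma$ is symmetric and has values $\pm1$. The operators $z_tu_t$ are orthogonal for $(\,,)$ and span $\QQ^{\alpha_2\gamma}P$. This algebra is split by Roquette's theorem.

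\medskip
{\it The exceptional case: necessity.} Suppose that a form $k^\beta T$ is split. Then $k^\beta P$ is split by Lemma~\ref{l:sylow}, and it contains $k^\alpha P_0\cong k^{\alpha_2}P_0$ by Lemma~\ref{l:formsD}. So the restriction of $U_2$ to $P_0^*$ is realizable over $k$. Each constituent is an isotypic component, and is therefore realizable over $kL$. By Roquette's theorem, $kL$ splits $(-1,-1)$.

\medskip
{\it The exceptional case: sufficiency.} Suppose that $kL$ splits $(-1,-1)$. Grade $E=k^{\alpha_2}P$ by $\ol P$, so that $E_e=k^{\alpha_2}P_0$. The commutant of $P_0^*$ has dimension $|\ol P|$. Hence there are $|\ol P|$ constituents, and $\ol P$ permutes them simply transitively. They are all the simple $(E_e)_K$-modules.

Let $f$ be a primitive idempotent of the centre of $E_e$. By Roquette's theorem and the hypothesis, $fE_e\cong\M_s(kL)$ for some $s$. The stabilizer $S$ of $f$ in $\ol P$ permutes simply transitively the $[kL:k]$ constituents that belong to $f$. Its action on the centre of $fE_e$ therefore identifies it with $\Gal(kL/k)$. This group is cyclic, because $L$ is a real subfield of a $2$-power cyclotomic field. Let $b$ be a generator, of order $r$.

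We have $fEf=\bigoplus_{i=0}^{r-1}fE_{b^i}$. By the Skolem--Noether theorem, a unit of $fEf$ of degree $b$ can be multiplied by a unit of $fE_e$ so that the product $y$ centralizes $\M_s(k)$. The centralizer of $\M_s(k)$ in $fEf$ is then the cyclic algebra $\bigoplus_i(kL)y^i$, with $y^r=a\in k^\times$. It is Brauer equivalent to $E$.

The restriction map $\Ext(\ol P,k^\times)\to\Ext(S,k^\times)=k^\times/k^{\times r}$ is surjective. Choose a symmetric cocycle $\gamma$ whose class maps to $a^{-1}$. Twisting $E$ by $\gamma$ leaves $E_e$ and the action of $y$ on it unchanged, and replaces $a$ by an $r$-th power in $k^\times$. The cyclic algebra becomes split, and so $k^{\alpha_2\gamma}P$ is split.
\end{proof}

\subsubsection*{Fields of definition}
If $K^\alpha T$ descends to $\M_d(k)$, then every type $(T,\alpha,\kappa)$ descends to the matrix algebra of its degree, by Lemma~\ref{l:formsD} and Theorem~\ref{t:main}. This leads to a sharp uniform statement.

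\begin{theorem}\label{t:roots}
Let $k$ be a field and $n$ a positive integer. All gradings on $\M_n(K)$, by all groups, descend to $\M_n(k)$ if and only if $X^n-1$ splits over $k$.
\end{theorem}

\begin{proof}
Suppose that $X^n-1$ splits, and consider a type of degree $n$. Since $m\mid d\mid n$, we have $\mu_m\subset k$. By Theorem~\ref{t:fine}, it suffices to show that $-1$ is a sum of two squares in $k$ when $(T,\alpha)$ is exceptional. This is clear if $4$ divides $n$.

Otherwise $|P|=4$, and $P$ is a Klein four group because it carries a nondegenerate cocycle. The group $P_0^*$ has a symplectic irreducible representation, so it is nonabelian and $P_0=P$. Thus $P\subseteq[T,T]$, and $T$ has no normal $2$-complement. By Burnside's transfer theorem, $N_T(P)/C_T(P)$ is nontrivial, so it has order $3$. Hence $3$ divides $n$. Then $k$ contains a primitive cube root of unity $\zeta$, and $-1=\zeta^2+\zeta^4$.

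For the converse, let $r$ be the largest divisor of $n$ that is not divisible by ${\rm char}\,k$, and let $\zeta$ generate $\mu_r$. The cocycle
\begin{equation}\label{e:pauli}
\alpha((a,b),(a',b'))=\zeta^{ab'}\qquad\hbox{on }T=(\ZZ/r)^2
\end{equation}
is nondegenerate, and its class has order $r$. Take $G=T$ and $\kappa(T)=n/r$. If this type has a $k$-form, then $\Gamma$ fixes the class of $\alpha$, so $\zeta\in k$.
\end{proof}

We call a type {\it stable} over $k$ if $(T,\sigma\alpha,\kappa)$ is equivalent to it for all $\sigma\in\Gamma$. This means that $\chi(\Gamma)\subseteq\pi(\Omega)$, and it is necessary for the existence of a $k$-form. To decide when it is sufficient, we first show that every finite embedding problem for a cyclotomic character occurs. For $r$ not divisible by ${\rm char}\,k$, let $\chi_r:\Gamma\to(\ZZ/r)^\times$ be the cyclotomic character.

\begin{lemma}\label{l:universal}
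Let $\Pi$ be a finite group and $\varepsilon:\Pi\to(\ZZ/r)^\times$ a homomorphism. Let $T$ and $\alpha$ be as in (\ref{e:pauli}). Put $G=T\rtimes\Pi$, where $w\cdot(a,b)=(a,\varepsilon(w)b)$, and let $\kappa$ be identically $1$ on $G/T$. This type, of degree $n=r|\Pi|$, is stable if $\chi_r(\Gamma)\subseteq\varepsilon(\Pi)$. It has a $k$-form if and only if $\chi_r$ lifts to a continuous homomorphism $\Gamma\to\Pi$, and it then descends to $\M_n(k)$.
\end{lemma}

\begin{proof}
Here $H/T=\Pi$. The commutator of $u_{(1,0)}$ and $u_{(0,1)}$ is $\zeta$. Applying $\psi$ to this relation shows that $\pi(\omega)$ acts on $\mu_r$ as $\varepsilon\rho(\omega)$, for all $\omega\in\Omega$. So any lifting $\phi$ gives the lift $\rho\phi$ of $\chi_r$.

Conversely, $\alpha(w\cdot t,w\cdot t')=\alpha(t,t')^{\varepsilon(w)}$. Whenever $\varepsilon(w)=\chi_r(\sigma)$, the formula $\psi(\xi u_t)=\sigma(\xi)u_{w\cdot t}$, for $\xi\in\mu_N$, therefore defines an element $(w,\psi)$ of $\Omega$ above $\chi(\sigma)$. This proves the assertion on stability. It also turns a lift of $\chi_r$ into a lifting $\phi$ with $D_\phi=l^\alpha T$. This is the symbol algebra $(1,1)$ of degree $r$, which is split.
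\end{proof}

\begin{theorem}\label{t:stable}
The following conditions on a field $k$ are equivalent:
\begin{enumerate}
\item every stable type, for every group $G$, descends to a matrix algebra over $k$;
\item for every $r$ not divisible by ${\rm char}\,k$, and every surjection $\Pi\to\chi_r(\Gamma)$ from a finite group, $\chi_r$ lifts to a continuous homomorphism $\Gamma\to\Pi$.
\end{enumerate}
They hold for every field of positive characteristic, and they fail for every number field.
\end{theorem}

\begin{proof}
Lemma~\ref{l:universal} shows that (1) implies (2). If ${\rm char}\,k=p>0$, a type that is stable over $k$ is stable over the finite field $k\cap\FF_p(\mu_N)$. It descends to a matrix algebra over that field by Corollary~\ref{c:finite}. So (1) holds in positive characteristic.

Suppose that ${\rm char}\,k=0$ and that (2) holds, and let $\tau$ be stable. Choose $N$ divisible by $4$. Put $F=\QQ(\mu_N)$, $F_0=\QQ(\mu_m)$ and $\Delta=\Gal(F/F_0)$. By Lemma~\ref{l:sylow}, $F^\alpha T=\End_F(U_F)$ for an $F$-space $U_F$. The group $\Omega_0=\ker\rho$ acts on $F^\alpha T$ by semilinear automorphisms. Its elements preserve the class of $\alpha$, so they fix $\mu_m$. Hence $\Omega_0=\widehat T\rtimes\Delta$, where $\Delta$ acts on coefficients. We claim that this action is induced by a finite group $Y$ of semilinear bijections of $U_F$ that maps onto $\Omega_0$.

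Let $Y_0$ be the set of units of finite order in $F^\alpha T$ that induce an element of $\widehat T$. Over $\ol\QQ$, a character $\lambda$ of order $r$ is induced by some $y$ with $y^r=1$. The centralizer of $y$ is $\ol\QQ^\alpha(\ker\lambda)$. So $y$ is a combination of the primitive central idempotents of this algebra, with coefficients in $\mu_r$. These idempotents come from characters of a group of order dividing $m|T|$, so they are defined over $F$. Thus $y\in Y_0$.

Two elements of $Y_0$ commute up to a scalar, which is a root of unity, as one sees by taking determinants. It follows that $Y_0$ is a group. It is an extension of $\widehat T$ by $\mu_N$, and it is stable under $\Delta$. By Lemma~\ref{l:sylow}, the Brauer class of $F_0^\alpha T$ is represented by a cocycle on $\Delta$ with values $\pm1$. So the elements $s\in\Delta$ are induced by $s$-semilinear bijections $w_s$ of $U_F$ with $w_sw_{s'}=\pm w_{ss'}$. The group $Y=\bigcup_sY_0w_s$ proves the claim.

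Choose a surjection from a finitely generated free group $\Phi$ onto $\pi^{-1}(\chi(\Gamma))$, and let $\Phi_0$ be the preimage of $\Omega_0$. Since $\Phi_0$ is free, the map $\Phi_0\to\Omega_0$ lifts to $Y$. Let $\Phi_1$ be a normal subgroup of finite index in $\Phi$ that is contained in the kernel of $\Phi_0\to Y$. By stability, $\Pi=\Phi/\Phi_1$ maps onto $\chi(\Gamma)$, so $\chi$ lifts to $\Pi$ by (2). Composing with $\Pi\to\Omega$ gives a lifting $\phi$. Its restriction to $\Gal(K/l)$ factors through a continuous homomorphism $\sigma\mapsto y_\sigma\in Y$. The maps $\sigma\ot y_\sigma$ form a descent datum over $l$ on $K\ot_FU_F$, and it induces the datum that defines $D_\phi$. So $D_\phi$ is split, and (1) follows from Theorem~\ref{t:main}.

Finally, let $k$ be a number field and $p$ an odd prime that splits completely in $k$. Let $\Pi$ be cyclic of order $2(p-1)$, mapping onto $(\ZZ/p)^\times$. An inertia group at $p$ maps onto $(\ZZ/p)^\times$ under $\chi_p$, so it would map onto $\Pi$ under any lift. By local class field theory, $\Pi$ would be a quotient of $\ZZ_p^\times\cong\ZZ/(p-1)\times\ZZ_p$. This is impossible, so (2) fails.
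\end{proof}

We end with two examples, one for each obstruction in Theorem~\ref{t:main}.

\begin{example}\rm
In Lemma~\ref{l:universal} take $r=3$ and $\Pi=\ZZ/4$, with $\varepsilon$ surjective. This gives a grading on $\M_{12}(\ol\QQ)$ by a group of order $36$, and its type is stable over $\QQ$. In characteristic $0$, the quadratic character of $k(\sqrt a)$ lifts to $\ZZ/4$ if and only if $a$ is a sum of two squares in $k$ \cite[\S1.2]{SerreT}. So the grading has a $k$-form if and only if $-3$ is a sum of two squares in $k$. It descends to $\M_{12}(\QQ(i))$ and to $\M_{12}(\QQ(\sqrt{-3}))$, but it has no form at all over $\QQ$ or $\RR$.

Theorem 1.5(1) of the arXiv version of \cite{AK} asserts that every finite dimensional graded simple algebra over an algebraically closed field of characteristic $0$, graded by a finite group, has a smallest field of definition. The example shows that this needs a further hypothesis. It does not affect the corresponding assertion of \cite{AK} about graded identities.
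\end{example}

\begin{example}\rm
We construct an exceptional pair in which $T$ is a $2$-group. Let $R$ be the skew polynomial ring over $\FF_{16}$ in a variable $\xi$, with $\xi a=a^2\xi$, taken modulo $\xi^5$. Let $J=\xi R$, let $\Tr$ be the trace from $\FF_{16}$ to $\FF_2$, and fix $w\in\FF_{16}\setminus\FF_4$. Put
$$T=(1+J)/(1+J^4),\qquad P^*=(1+J)/\{1+a\xi^4\mid\Tr(wa)=0\}.$$
Then $|T|=2^{12}$, and $P^*$ is a central extension of $T$ by $\{\pm1\}$. Let $\alpha$ be a cocycle of this extension. Write $T_{(i)}$ and $P^*_{(i)}$ for the images of $1+J^i$.

Modulo $J^{i+j+1}$, the commutator of $1+a\xi^i+\cdots$ and $1+b\xi^j+\cdots$ is
$$1+(ab^{2^i}+ba^{2^j})\xi^{i+j}.$$
If $i+j=4$, the two elements commute in $T$, and their commutator in $P^*$ is $-1$ raised to the power
\begin{equation}\label{e:pairing}
\Tr\bigl(w(ab^{2^i}+ba^{2^j})\bigr)=\Tr\bigl((w+w^{2^i})ab^{2^i}\bigr).
\end{equation}
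As $w\notin\FF_4$, this pairing is nondegenerate for $i=1,2,3$. So every $u_t$ with $t\neq e$ anticommutes with some $u_s$. In characteristic $0$, the semisimple algebra $K^\alpha T$ therefore has centre $K$. Thus $\alpha$ is nondegenerate, with $d=64$ and $m=2$.

For $j=1,2$, the elements $ab^2+ba^{2^j}$ span $\FF_{16}$ over $\FF_2$. Indeed, suppose that $\Tr(v(ab^2+ba^{2^j}))=0$ for all $a,b$. Then the polynomial $vX+v^2X^{2^{j+1}}$, of degree at most $8$, vanishes on $\FF_{16}$, so $v=0$. It follows that $[T,T]=T_{(2)}$, and hence $P_0^*=P^*_{(2)}$.

The subgroup $P^*_{(3)}$ is central in $P^*_{(2)}$, and it is elementary abelian of order $32$. The commutator pairing on $P^*_{(2)}/P^*_{(3)}\cong\FF_{16}$ is nondegenerate, by (\ref{e:pairing}) with $i=2$. So above each of the $16$ characters of $P^*_{(3)}$ that are nontrivial on $-1$ there is exactly one irreducible representation of $P^*_{(2)}$. It has dimension $4$, and its character vanishes outside $P^*_{(3)}$, so it is rational. All $16$ representations occur in the faithful $D$-module $U$, of dimension $64$. Hence each occurs once.

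The square of $1+a\xi^2+\cdots$ is $1+a^5\xi^4$. The map $a\mapsto a^5$ is the norm to $\FF_4$, and
$$\Tr(wa^5)=\Tr_{\FF_4/\FF_2}\bigl((w+w^4)a^5\bigr).$$
This vanishes for $a=0$ and for exactly $5$ nonzero values of $a$. The Frobenius--Schur indicator of each constituent is therefore
$$\frac{32\cdot4\cdot(6-10)}{512}=-1.$$
Thus $(T,\alpha)$ is exceptional, with $L=\QQ$. By Theorem~\ref{t:fine}, this fine grading descends to $\M_{64}(k)$, for $k$ of characteristic $0$, if and only if $-1$ is a sum of two squares in $k$. Although its structure constants are $\pm1$, every one of its real forms is a grading on $\M_{32}(\HH)$.
\end{example}

\end{document}
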